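\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Total Displacement of Parking Functions on Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When drivers park on a rooted tree by moving towards the root, the total displacement is the number of edges they traverse altogether. Lackner and Panholzer proposed the analysis of this statistic. We prove that for a random prime parking function on $n$ vertices, the total displacement divided by $n^{5/4}$ converges to a law whose moments are given by the perturbation series of the cubic oscillator. By decomposing into prime components, we then find the limit laws for trees and mappings with $\alpha n$ drivers, for every $0<\alpha\le 1$, including the critical window at $\alpha=1/2$. Additionally, we show that the $n^{5/4}$ law is universal for positive catalytic equations of order one.
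\end{abstract}
\maketitle

\section{Introduction}

Parking functions originate in the work of Konheim and Weiss \cite{KW} on hashing with linear probing. In that setting $m$ drivers enter a one-way street with $n$ spots, and each takes the first free spot at or after the one she prefers. The cost of building the hash table is the total distance the drivers travel beyond their preferred spots. Flajolet, Poblete, and Viola \cite{FPV} proved that this cost is asymptotically normal when $m/n\to\alpha\in(0,1)$, and that for a full table it has order $n^{3/2}$ and obeys the Airy distribution. Janson \cite{Janson} described the passage from one behavior to the other.

Lackner and Panholzer \cite{LP} replaced the street by a rooted tree $T$ on $[n]$ whose edges point towards the root. Given $s\in[n]^m$, the drivers arrive in order, and driver $i$ starts at $s_i$ and follows the edges until she meets a free vertex. If there is none, she leaves through the root.

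\begin{definition}
The pair $(T,s)$ is an \emph{$(n,m)$-parking function} if nobody leaves. Its \emph{total displacement} is the number of edges traversed, summed over all drivers. An edge is \emph{used} if some driver traverses it, and an $(n,n)$-parking function is \emph{prime} if all of its edges are used.
\end{definition}

Figure \ref{fig:ex} gives an example. Parking functions and displacement are defined in the same way for a mapping $f:[n]\to[n]$, with edges $i\to f(i)$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt}]
\node[v] (6) at (0,0) {$6$};
\node[v] (5) at (0,-1) {$5$};
\node[v] (3) at (-.8,-2) {$3$};
\node[v] (4) at (.8,-2) {$4$};
\node[v] (1) at (-1.6,-3) {$1$};
\node[v] (2) at (0,-3) {$2$};
\draw[-{Stealth}] (1)--(3);
\draw[-{Stealth}] (3)--(5);
\draw[-{Stealth},dashed] (2)--(3);
\draw[-{Stealth},dashed] (4)--(5);
\draw[-{Stealth},dashed] (5)--(6);
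\end{tikzpicture}
\caption{For $s=(1,1,1,4,6)$ the dashed edges are unused and the total displacement is $3$.}
\label{fig:ex}
\end{center}
\end{figure}

Lackner and Panholzer counted these objects, found a phase change at $m=n/2$, and listed the total displacement among their directions for further research. Its expectation is understood. Contat and Curien \cite{CC1} showed that the mean has order $n^{5/4}$ on a tree that is full except at the root, and Schaeffer \cite{Sch} found the same order for the cumulated catalytic parameter of a generic equation of order one. Contat and Curien \cite{CC2} have also obtained a scaling limit for fully parked trees. It measures the traffic on the scale of the busiest edges, on which the traffic of a typical edge vanishes, and so it does not directly yield the displacement. To our knowledge, the limit distribution has remained open.

Our starting point is the idea of King and Yan \cite{KY}, who cut a parking function along unused edges to reduce it to prime pieces, and who showed that there are $(2n-2)!$ prime parking functions on $n$ vertices. Cutting an unused edge does not change the displacement, so the prime case governs all others. We make this precise in Section \ref{sec:prime}.

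To state the limit law, define numbers $a_1,a_2,\ldots$ by requiring that
\begin{equation}\label{eq:riccati}
y^2-\hbar\,\partial_t y=t^2-t^3+\sum_{k\ge1}a_k\hbar^k
\end{equation}
have a solution $y\in\R[[t,\hbar]]$ with $y(t,0)=t+O(t^2)$. The first values are $-1$, $11/16$, and $465/256$. The substitution $y=-\hbar\psi'/\psi$ shows that $-\sum a_k\hbar^k$ is the perturbation series of the ground state energy of $-\hbar^2\psi''+(t^2-t^3)\psi$, which is well known in physics (see \cite{BD}). In Section \ref{sec:moments}, we extract moments from a class of functional equations, and in Section \ref{sec:proof1} we deduce the following theorem.

\begin{theorem}\label{thm:prime}
Let $D_n$ be the total displacement of a uniformly random prime parking function on $n$ vertices. Then $D_n/n^{5/4}$ converges, in distribution and with all moments, to a random variable $\D$ whose law is determined by
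\[
\E[\D^k]=18\sqrt{\pi}\,\Big(\frac29\Big)^{k}\frac{k!\,a_k}{\Gamma\big(\frac{5k-6}{4}\big)},\qquad k\ge1 .
\]
\end{theorem}

In particular, $\E[\D]=\sqrt\pi/\Gamma(3/4)$ and $\E[\D^2]=11\sqrt\pi/9$, so the variance is about $0.074$. In Section \ref{sec:proof2}, we reassemble the prime components. Put $\varphi(x)=e^{ix}-1-ix$ and
\[
\Psi(t,\theta)=\frac1{4\sqrt\pi}\int_0^\infty\E\big[\varphi(tx+\theta x^{5/4}\D)\big]\,x^{-5/2}\,dx .
\]

\begin{theorem}\label{thm:phases}
Let $D_{n,m}$ be the total displacement of a uniformly random $(n,m)$-parking function. Its law is the same for trees and for mappings, and the following hold in distribution as $n\to\infty$.
\begin{enumerate}
\item[(a)] If $m/n\to\alpha\in(0,1/2)$, then $n^{-1/2}\big(D_{n,m}-\frac n2(1-\sqrt{1-2m/n})^2\big)$ converges to a centered normal law with positive variance.
\item[(b)] If $n^{-2/3}(m-n/2)\to c\in\R$, then $n^{-5/6}(D_{n,m}-n/2)$ converges to the absolutely continuous law with characteristic function $J(\theta)/J(0)$, where $J(\theta)=\int_\R e^{\Psi(t,\theta)-ict}\,dt$.
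\item[(c)] If $m/n\to\alpha\in(1/2,1]$, then $n^{-5/4}D_{n,m}$ converges to $(\alpha-1/2)^{5/4}\D$.
\end{enumerate}
\end{theorem}

In Section \ref{sec:universal}, we show that $\D$ is not special to labeled trees. Let $Q(u,f,w)$ be a polynomial with nonnegative coefficients, and let $F(u)$ be the power series in $z,u,q$ defined by
\begin{equation}\label{eq:general}
F(u)=z\,Q\Big(u,\,F(qu),\,\frac{F(qu)-F(0)}{u}\Big).
\end{equation}
Here $q$ marks the sum of the catalytic parameter over the non-root nodes of a derivation tree. Following Drmota, Noy, and Yu \cite{DNY}, we associate with $Q$ the system
\begin{equation}\label{eq:system}
Y=z(YQ_f+Q_w),\qquad f=zQ,\qquad w=z(Q_u+wQ_f),
\end{equation}
in which $Q$ and its derivatives are evaluated at $(Y,f,w)$. A series is \emph{aperiodic} if the differences of its exponents have greatest common divisor $1$.

\begin{theorem}\label{thm:universal}
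Suppose that \eqref{eq:system} is strongly connected and that its power series solutions $Y,f,w$ are aperiodic. Let $X_n$ have probability generating function proportional to $[z^n]F(0)$. Then, for some $\gamma>0$, the variable $X_n/n^{5/4}$ converges to $\gamma\D$ in distribution and with all moments.
\end{theorem}

We close in Section \ref{sec:conclusion} with some open questions.

\section{Prime Components}\label{sec:prime}

Let
\[
P(z,q)=\sum_{n\ge1}\frac{z^n}{(n!)^2}\sum_{(T,s)}q^{D(T,s)},
\]
where the inner sum is over prime parking functions on $[n]$ and $D$ is the total displacement. We first refine the decomposition of \cite{KY} so that it records $D$ and allows empty spots. For $q=1$, the relation between trees and mappings below is due to \cite{LP}, and the component sizes are studied in \cite{CC1}.

\begin{prop}\label{prop:decomp}
The sum of $q^{D(T,s)}$ over all $(n,m)$-parking functions on trees is
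\[
\frac{n!\,m!\,n^{n-m-1}}{(n-m)!}\,[z^m]\,e^{nP(z,q)}.
\]
The corresponding sum for mappings is $n$ times as large.
\end{prop}

\begin{proof}
In a mapping, the used edges contain no cycle. Indeed, a driver leaving the last vertex of a cycle to be filled would never park. Thus, in both settings, deleting the unused edges leaves a forest of rooted trees, and each driver stays within one of them. A vertex that remains empty is never visited, so it forms a component by itself. Every other component carries a prime parking function, and $D$ is the sum of the displacements of these components.

Conversely, take $n-m$ empty vertices and $r$ prime components. If we add edges leaving the roots of these $\ell=r+n-m$ pieces, no driver uses the new edges. There are $n^\ell$ ways to complete the pieces to a mapping. If the pieces have sizes $k_1,\ldots,k_\ell$, the weighted form of Cayley's formula gives $(k_1+\cdots+k_\ell)^{\ell-1}=n^{\ell-1}$ ways to complete them to a rooted tree. After distributing the vertex labels and the drivers among the pieces, we obtain for trees
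\[
\frac{n!\,m!}{(n-m)!}\sum_{r\ge0}\frac{n^{r+n-m-1}}{r!}\,[z^m]P(z,q)^r. \qedhere
\]
\end{proof}

To find an equation for $P$, call $(T,s)$ \emph{overfull} if every edge is used and $j\ge1$ drivers leave through the root. If $T$ has $n$ vertices, there are then $n+j$ drivers. Give such a pair the weight $z^nu^jq^D/(n!\,(n+j)!)$, where $D$ counts the traversals of edges of $T$, and let $G(u)$ be the sum of all these weights.

\begin{prop}\label{prop:equation}
We have $u\,(P+G(u))=z\,\big(e^{u+G(qu)}-1\big)$.
\end{prop}

\begin{proof}
A pair is prime or overfull exactly when some driver reaches the root and the subtree at each child of the root is overfull. The drivers preferring the root contribute $e^u$. A subtree releasing $j$ drivers adds $j$ to the displacement, so the set of subtrees contributes $e^{G(qu)}$. We subtract $1$ for the case in which nobody reaches the root, and divide by $u$ for the driver who parks there.
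\end{proof}

\section{Moments from a Functional Equation}\label{sec:moments}

The method of this section is to compute moments recursively and keep only their most singular terms. This is how the Airy distribution is obtained in \cite{FPV}; see also \cite{Richard}. Each step uses the kernel method in the form given in \cite{BMJ}.

\subsection{The Numbers $a_k$}

\begin{lemma}\label{lem:ak}
Equation \eqref{eq:riccati} determines $y$ and the $a_k$ uniquely, and $0\le a_k\le(32k)^k$ for $k\ge2$.
\end{lemma}

\begin{proof}
Write $y=t-\sum h_{k,j}\hbar^kt^j$, with $h_{0,0}=h_{0,1}=0$ and $h_{-1,j}=0$. Then \eqref{eq:riccati} says that $a_1=-1$ and
\begin{align*}
2h_{k,j}&=\mathbf 1_{(k,j)=(0,2)}+(j+2)h_{k-1,j+2}+\sum_{k',j'}h_{k',j'}h_{k-k',j+1-j'},\\
a_k&=h_{k-1,1}+\sum_{k'}h_{k',0}h_{k-k',0}\qquad(k\ge2).
\end{align*}
Assign to $h_{k,j}$ the grade $i=2k+j-1$, which is positive apart from the two coefficients set to zero. In the first line, $h_{k-1,j+2}$ has grade $i$, and the grades in each product add up to $i$. Induction on $i$, and then on $k$, gives existence, uniqueness, and nonnegativity.

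Fix $N\ge2$. For $i\le2N-2$, let $H_i$ be the sum of $h_{k,j}(2N)^{-k}$ over grade $i$. Here $j+2\le2N$ whenever $k\ge1$, so
\[
2H_i\le\mathbf 1_{i=1}+H_i+\sum_{i'}H_{i'}H_{i-i'}.
\]
Hence both $H_i$ and the last sum are at most the Catalan number $C_{i-1}\le4^i$. All terms of $a_N$ have total grade $2N-2$, and so $a_N\le2\cdot4^{2N-2}(2N)^N$.
\end{proof}

\subsection{The Recursion}

Let $\Phi(z,u,v,b)$ be an entire function with real coefficients, let $\varepsilon\in\{0,1\}$, and put $q=e^\lambda$. Suppose that $V(u)=\sum_kV_k(u)\lambda^k$ and $b=\sum_kb_k\lambda^k$, with $V_k\in\R[[z,u]]$ and $b_k\in z\R[[z]]$ and with $V$ divisible by $z$, satisfy
\begin{equation}\label{eq:master}
\Phi(z,u,V(u),b)=u\big(q^{-\varepsilon}V(u/q)-V(u)\big)
=u\sum_{j\ge1}\frac{(-\lambda)^j}{j!}(\varepsilon+u\partial_u)^jV.
\end{equation}
In particular, $\Phi(z,u,V_0(u),b_0)=0$. Suppose also that some $Y\in z\R[[z]]$ satisfies $\Phi_v(z,Y,V_0(Y),b_0)=0$, and set $v_0=V_0(Y)$ and $v_1=V_0'(Y)$.

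We call $(z,Y,v_0,b_0)$ the \emph{node}. Derivatives of $\Phi$ written without arguments are evaluated there. Put $\kappa=-\Phi_{uv}-\Phi_{vv}v_1$. Differentiating $\Phi(z,u,V_0(u),b_0)=0$ once and twice at $u=Y$ gives
\begin{equation}\label{eq:node}
\Phi=\Phi_u=\Phi_v=0,\qquad
\kappa^2=\Phi_{uv}^2-\Phi_{uu}\Phi_{vv},\qquad
(\kappa-\Phi_{uv})\,v_1=\Phi_{uu}.
\end{equation}
We assume that the series $\kappa$ has constant term $1$ and that the series $\Phi_b$ is not zero.

\begin{lemma}\label{lem:recursion}
Write $V(Y+s)=\sum v_{k,j}\lambda^ks^j$. Every $v_{k,j}$, and every $b_k$ with $k\ge1$, is a polynomial in $Y$, $v_0$, $v_1$, $1/\kappa$, $1/\Phi_b$, and the derivatives of $\Phi$ at the node.
\end{lemma}

\begin{proof}
For $j\ge2$, the coefficient of $\lambda^0s^{j+1}$ in \eqref{eq:master} expresses $\kappa v_{0,j}$ through $v_{0,1},\ldots,v_{0,j-1}$. For $k\ge1$, the coefficient of $\lambda^k$ expresses
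\[
\Phi_v(z,u,V_0(u),b_0)\,V_k(u)+\Phi_b(z,u,V_0(u),b_0)\,b_k
\]
through terms of lower order in $\lambda$. The factor multiplying $V_k$ is $-\kappa s+O(s^2)$. Therefore the coefficient of $s^0$ determines $b_k$, and that of $s^{j+1}$ then determines $v_{k,j}$.
\end{proof}

\subsection{Near the Singularity}

Set
\[
A=\tfrac12\Phi_{vv},\qquad \sigma=-\Phi_{uv}/\Phi_{vv},\qquad C=\tfrac16(\partial_u+\sigma\partial_v)^3\Phi,
\]
where $\sigma$ is treated as a constant during the differentiation.

\begin{definition}
Equation \eqref{eq:master} has a \emph{cusp} at $\rho>0$ if the following hold.
\begin{enumerate}
\item[(C1)] The series $Y,v_0,v_1,b_0$ converge for $|z|<\rho$ and continue analytically through each point $z\ne\rho$ of the circle $|z|=\rho$. Neither $\kappa$ nor $\Phi_b$ vanishes for $0<|z|\le\rho$, $z\neq\rho$.
\item[(C2)] Near $\rho$, the functions $Y,v_0,b_0$ are analytic in $\tau=(1-z/\rho)^{1/2}$. At $\tau=0$, the quantities $Y,A,C$ are positive, while $\Phi_b$ and $dY/d\tau$ are negative.
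\end{enumerate}
\end{definition}

\begin{prop}\label{prop:cusp}
Suppose that \eqref{eq:master} has a cusp at $\rho$ and that $[z^n]b$ is a polynomial in $q$ with nonnegative coefficients. Let $X_n$ have probability generating function proportional to $[z^n]b$. Then the moments in Theorem \ref{thm:prime} determine a law $\D$, and $X_n/n^{5/4}\to\gamma\D$ in distribution and with all moments. The constant is
\[
\gamma=\frac{9\,Y^2C^2}{2A^{1/2}\eta^{5/2}},\qquad\text{where }\ \eta=-3C\,\frac{dY}{d\tau},
\]
with all quantities evaluated at $\tau=0$.
\end{prop}

\begin{proof}
Put $\Delta=\kappa^2/(4A)$ and $\beta=-1/(\Phi_bC^2)$. By \eqref{eq:node} and the choice of $\sigma$, Taylor's formula at the node reads
\begin{equation}\label{eq:taylor}
\Phi(z,Y+s,v_0+\sigma s+g,b_0+p)=\Phi_b\,p+Ag^2-\Delta s^2+Cs^3+\cdots .
\end{equation}
Each omitted monomial is a multiple of one of $sp$, $gp$, $p^2$, $s^2g$, $sg^2$, $g^3$, $s^4$. All coefficients are analytic in $\tau$ near $0$.

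\textbf{Step 1: the series $b_0$.} Replacing $\tau$ by $-\tau$ gives a second solution of $\Phi=\Phi_u=\Phi_v=0$ with the same $z$. In the coordinates of \eqref{eq:taylor}, it has $s\sim-2\tau\,dY/d\tau$ and $g,p=O(\tau)$. The series \eqref{eq:taylor} and its derivatives in $g$ and $s$ vanish at this point. These three equations give, in turn, $p=O(\tau^2)$, $g=O(\tau^2)$, and $\Delta=O(\tau)$. Using the first and third equations again, we find
\[
\Phi_b\,p=\Delta s^2-Cs^3+O(\tau^4),\qquad 2\Delta s=3Cs^2+O(\tau^3).
\]
Hence $\Delta=\eta\tau+O(\tau^2)$ and $p=-\frac4{27}\beta\Delta^3+O(\tau^4)$. Now $-p/2$ is the odd part of $b_0$ as a function of $\tau$, and the even part is analytic in $z$. Therefore
\begin{equation}\label{eq:b0}
b_0=(\text{a linear function of }z)+\tfrac2{27}\beta\eta^3\tau^3+O(\tau^4).
\end{equation}

\textbf{Step 2: rescaling.} Let $\omega=\Delta^{1/2}$, positive for small $\tau>0$. Then $\tau$ is analytic in $\omega^2$. By (C1), $\kappa$ is positive on $(0,\rho)$, so $\kappa=2A^{1/2}\omega$ and $v_1=\sigma-A^{-1/2}\omega$. Lemma \ref{lem:recursion} now shows that all $v_{k,j}$ and $b_k$ are meromorphic in $\omega$ at $0$. Introduce variables $t,\hbar$ and series $y(t,\hbar)$, $\tilde a(\hbar)$ by
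\begin{gather*}
u=Y+s,\qquad s=\frac{\omega^2t}{C},\qquad \lambda=\frac{A^{1/2}\omega^5\hbar}{Y^2C^2},\\
V=v_0+\sigma s+g,\qquad g=-\frac{\omega^3y}{A^{1/2}C},\qquad
b=b_0+p,\qquad p=-\frac{\lambda Y(\varepsilon v_0+Y\sigma)}{\Phi_b}+\beta\omega^6\tilde a .
\end{gather*}
The coefficients of $y$ and $\tilde a$ are meromorphic in $\omega$. Moreover, $\tilde a(0)=0$ and $y(t,0)=t+O(t^2)$.

The quantities $s$, $g$, $p$, $\lambda$, and $\partial_s^jg$ carry the factors $\omega^2$, $\omega^3$, $\omega^5$, $\omega^5$, and $\omega^{3-2j}$. So every omitted term of \eqref{eq:taylor} carries at least $\omega^7$. The right side of \eqref{eq:master} equals
\[
-\lambda Y(\varepsilon v_0+Y\sigma)-\lambda Y^2\partial_sg
\]
plus terms carrying at least $\omega^7$. The first of these two terms cancels against $\Phi_bp$. After multiplication by $C^2/\omega^6$, Equation \eqref{eq:master} becomes
\begin{equation}\label{eq:scaled}
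y^2-\hbar\,\partial_ty-t^2+t^3-\tilde a=\omega\,\mathcal R,
\end{equation}
where $\mathcal R$ is a formal series in $t$, $\hbar$, $\tilde a$, $y$, and the $t$-derivatives of $y$, with coefficients holomorphic at $\omega=0$.

Solve \eqref{eq:scaled} in the order used in Lemma \ref{lem:recursion}. At each stage the new unknown appears with coefficient $2$, if it belongs to $y$, or $-1$, if it belongs to $\tilde a$. The remaining terms form a polynomial in earlier unknowns with holomorphic coefficients. By induction, all coefficients of $y$ and $\tilde a$ are holomorphic at $\omega=0$. At $\omega=0$ they solve \eqref{eq:riccati}, so $[\hbar^k]\tilde a=a_k+O(\omega)$ by Lemma \ref{lem:ak}.

The first term of $p$ affects only $b_1$, to which it adds a constant plus $O(\omega^2)$. We conclude that, for $k\ge1$,
\begin{equation}\label{eq:bk}
b_k=\text{constant}+\beta\Big(\frac{Y^2C^2}{A^{1/2}}\Big)^{k}a_k\,\omega^{6-5k}+O(\omega^{7-5k}),
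\end{equation}
where $\beta,Y,C,A$ may be evaluated at $\tau=0$, and $\omega^2=\eta\tau+O(\tau^2)$.

\textbf{Step 3: moments.} By Lemma \ref{lem:recursion} and (C1), each $b_k$ is analytic on the closed disk $|z|\le\rho$ except at $\rho$. There is no pole at $0$, since $b_k$ is a power series. Near $\rho$, it has a convergent Laurent expansion in $(1-z/\rho)^{1/4}$. Singularity analysis \cite[Chapter VI]{FS} therefore applies to \eqref{eq:b0} and \eqref{eq:bk}: a leading singular term $(1-z/\rho)^{-a}$ contributes $\rho^{-n}n^{a-1}/\Gamma(a)$. Using $\Gamma(-3/2)=4\sqrt\pi/3$, we get
\[
\frac{\E[X_n^k]}{n^{5k/4}}=\frac{k!\,[z^n]b_k}{n^{5k/4}\,[z^n]b_0}\longrightarrow
18\sqrt\pi\,\Big(\frac{2\gamma}{9}\Big)^k\frac{k!\,a_k}{\Gamma\big(\frac{5k-6}4\big)}.
\]
By Lemma \ref{lem:ak} and Stirling's formula, the limit is at most $B^kk^{3k/4}$ for some constant $B$. Carleman's condition holds, and the method of moments finishes the proof.
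\end{proof}

\section{Proof of Theorem \ref{thm:prime} via Generating Functions}\label{sec:proof1}

Take $V(u)=G(qu)$ and $b=P$. Proposition \ref{prop:equation} is then Equation \eqref{eq:master} with $\varepsilon=0$ and
\[
\Phi(z,u,v,b)=z(e^{u+v}-1)-u(v+b).
\]
The equation $Y=ze^{Y+V_0(Y)}$ has a unique solution in $z\R[[z]]$, which supplies the node. The equations $\Phi_v=\Phi_u=\Phi=0$ become $ze^{Y+v_0}=Y=v_0+b_0$ and $z=Y(1-Y)$. With $\rho=1/4$, this means
\[
Y=\frac{1-\tau}2,\qquad v_0=-Y-\ln(1-Y),\qquad b_0=2Y+\ln(1-Y).
\]
The last formula is the generating function found in \cite{KY}.

Next, $\Phi_{uu}=\Phi_{vv}=Y$, $\Phi_{uv}=Y-1$, and $\Phi_b=-Y$. The series $\kappa=1-Y-Yv_1$ has constant term $1$, so \eqref{eq:node} gives
\[
\kappa=(1-2Y)^{1/2}=(1-4z)^{1/4},\qquad v_1=\frac{1-\kappa}{1+\kappa}.
\]
All these functions are analytic off the ray $[1/4,\infty)$, and $Y$ vanishes only at $z=0$. This proves (C1).

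At $\tau=0$ we have $Y=1/2$, $A=1/4$, $\sigma=1$, $C=Y(1+\sigma)^3/6=2/3$, and $\Phi_b=dY/d\tau=-1/2$. Thus (C2) holds, with $\eta=1$ and $\gamma=1$. Theorem \ref{thm:prime} now follows from Proposition \ref{prop:cusp}. \qed

We will also need the exact first moment. The coefficient of $\lambda s^0$ in \eqref{eq:master} is $\Phi_bb_1=-Y^2v_1$. Therefore
\begin{equation}\label{eq:means}
zb_0'(z)=Y,\qquad b_1=Yv_1=\tfrac12(1-\kappa)^2=\tfrac12z^2+\tfrac32z^3+\cdots .
\end{equation}
As a check, the $24$ prime parking functions on three vertices have displacements adding up to $54=(3!)^2\cdot\frac32$.

\section{Proof of Theorem \ref{thm:phases} via Prime Components}\label{sec:proof2}

Proposition \ref{prop:decomp} shows that trees and mappings give the same law. It also turns that law into a conditioned sum, which is how Janson \cite{Janson} treats the classical case.

Fix $0<z\le1/4$ and let $w_k=(2k-2)!\,z^k/(k!)^2$. Consider a Poisson process of pairs $(k,d)$ with intensity $nw_k\Pb(D_k=d)$, and let $(K,S)$ be the sum of its points. Then
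\[
\E[x^Kq^S]=e^{n(P(zx,q)-P(z,1))},
\]
so $D_{n,m}$ is distributed as $S$ conditioned on $K=m$. By \eqref{eq:means},
\[
\E K=nY,\qquad \E S=\tfrac n2\big(1-\sqrt{1-2Y}\big)^2 .
\]
For $z=1/4$ both means equal $n/2$, and $w_k\sim k^{-5/2}/(4\sqrt\pi)$.

\subsection{At Most Half Full}

Given scales $r_n$ and $s_n$, put
\[
\Psi_n(t,\theta)=n\sum_{k\ge1}w_k\,\E\big[\varphi(tk/r_n+\theta D_k/s_n)\big].
\]
By Fourier inversion in $K$, the conditional characteristic function of $(S-\E S)/s_n$ is $J_n(\theta)/J_n(0)$, where
\[
J_n(\theta)=\int_{-\pi r_n}^{\pi r_n}\exp\Big(\Psi_n(t,\theta)-it\,\frac{m-\E K}{r_n}\Big)\,dt .
\]
The inequality $1-\cos x\le2(1-\cos(x+x'))+2(1-\cos x')$ gives
\begin{equation}\label{eq:dominate}
\operatorname{Re}\Psi_n(t,\theta)\le\tfrac12\operatorname{Re}\Psi_n(t,0)-\operatorname{Re}\Psi_n(0,\theta).
\end{equation}
So we may pass to the limit in $J_n(\theta)$ once $\Psi_n$ converges pointwise and $\operatorname{Re}\Psi_n(t,0)$ is suitably bounded above. Below, $\delta$ denotes a positive constant independent of $n$ and $t$.

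\begin{proof}[Proof of (a)]
Choose $z=\frac mn(1-\frac mn)$, so that $\E K=m$, and take $r_n=s_n=\sqrt n$. Since $D_k\le k^2$ and $z\to\alpha(1-\alpha)<1/4$, dominated convergence gives
\[
\Psi_n(t,\theta)\to-\tfrac12\sum_kw_k\,\E[(tk+\theta D_k)^2],
\]
with $w_k$ evaluated at the limit of $z$. The sum is a positive definite quadratic form, because $D_1=0$ and $D_2=1$. The term $k=1$ shows that $\operatorname{Re}\Psi_n(t,0)\le-\delta t^2$ for $|t|\le\pi r_n$. Hence $J_n(\theta)/J_n(0)$ tends to a ratio of Gaussian integrals, which equals $e^{-\varsigma^2\theta^2/2}$ for some $\varsigma>0$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose $z=1/4$, $r_n=n^{2/3}$, and $s_n=n^{5/6}$. Write the sum defining $\Psi_n$ as an integral over $x>0$, with $k=\lceil xr_n\rceil$. By Theorem \ref{thm:prime}, the integrand converges to that of $\Psi$. Since $|\varphi(x)|\le\min(2|x|,x^2)$ and $\E[D_k^2]=O(k^{5/2})$, the integrand is also $O(\min(x^{-1/2},x^{-5/4}))$. Thus $\Psi_n\to\Psi$ pointwise.

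For $0<|t|\le\pi r_n$, the terms with $k\le\pi r_n/|t|$ give $\operatorname{Re}\Psi_n(t,0)\le-\delta|t|^{3/2}$. By \eqref{eq:dominate}, we have $J_n\to J$, and $J$ is continuous. The number $J(0)/2\pi$ is the density at $c$ of a stable law of index $3/2$, so it is positive. L\'evy's continuity theorem now gives the convergence.

Finally, $\operatorname{Re}\Psi$ is continuous and negative away from the origin, and $\Psi(rt,r^{5/4}\theta)=r^{3/2}\Psi(t,\theta)$ for $r>0$. Hence $J$ is integrable and the limit has a density.
\end{proof}

\subsection{More Than Half Full}

In this range, one prime component absorbs all the excess drivers.

\begin{proof}[Proof of (c)]
Choose $z=1/4$. Fix $\delta>0$ with $8\delta<\alpha-1/2$, and let $N$ be the number of points with $k>\delta n$. We first show that
\begin{equation}\label{eq:onejump}
\E\big[\,|N-1|\,;\,K=m\big]=O(n^{-2}).
\end{equation}
Let $K'$ be the sum of the sizes $k\le\delta n$, and put $h=(\ln n)/(4\delta n)$. For these sizes $e^{hk}\le n^{1/4}$, so
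\[
\ln\E[e^{hK'}]\le\frac{nh}2+n^{5/4}h^2\sum_{k\le\delta n}k^2w_k=\frac{nh}2+o(1).
\]
Markov's inequality gives $\Pb(N=0,K=m)\le\Pb(K'\ge m)=O(e^{-8\delta nh})=O(n^{-2})$. Also, by the Mecke formula for Poisson processes,
\[
\E[N(N-1);K=m]=\sum_{k,k'>\delta n}n^2w_kw_{k'}\Pb(K=m-k-k')=O(n^{-1/2}\cdot n^{-3/2}).
\]
Since $|N-1|\le\mathbf 1_{N=0}+N(N-1)$, this proves \eqref{eq:onejump}.

Now let $\phi$ be bounded and uniformly continuous. The Mecke formula also gives
\[
\E\big[N\phi(S/n^{5/4});K=m\big]=\sum_{k>\delta n}nw_k\,\E\big[\phi\big((S+D_k)/n^{5/4}\big);K=m-k\big],
\]
with $D_k$ independent of $(K,S)$. We have $K/n\to1/2$ in probability by the law of large numbers, and $S/n^{5/4}\to0$ in probability because $\E S=n/2$. Moreover, $n^{5/2}w_k$ is bounded for $k>\delta n$. Together with Theorem \ref{thm:prime} and \eqref{eq:onejump}, this yields
\[
n^{3/2}\,\E\big[\phi(S/n^{5/4});K=m\big]\longrightarrow\frac{(\alpha-1/2)^{-5/2}}{4\sqrt\pi}\,\E\big[\phi\big((\alpha-1/2)^{5/4}\D\big)\big].
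\]
Dividing by the same relation for $\phi=1$ completes the proof.
\end{proof}

\section{Other Catalytic Equations}\label{sec:universal}

We use the Drmota--Lalley--Woods theorem (\cite[Theorem VII.6]{FS}, \cite[Section 2.2.5]{Drmota}) in the following form. Consider a nonlinear, strongly connected system in which each unknown equals $z$ times a polynomial with nonnegative coefficients, and whose solutions are aperiodic. Then the solutions have a common finite radius of convergence $\rho$, which is their only singularity on $|z|=\rho$. Near $\rho$, each is analytic in $\tau=(1-z/\rho)^{1/2}$, with negative derivative at $\tau=0$.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Put $b=F(0)$ and $V(u)=(F(qu)-b)/u$. Then \eqref{eq:general} is Equation \eqref{eq:master} with $\varepsilon=1$ and
\[
\Phi=R-b-uv,\qquad R(z,u,v,b)=z\,Q(u,b+uv,v).
\]
The equation $Y=R_v(z,Y,V_0(Y),b_0)$ defines the node, and $\kappa=1-R_{uv}-R_{vv}v_1$ has constant term $1$. The equations $\Phi_v=\Phi=\Phi_u=0$ say that $(Y,\,b_0+Yv_0,\,v_0)$ solves \eqref{eq:system}.

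Strong connectivity has two consequences. First, the equation for $Y$ involves $f$ or $w$, so $Q$ is nonlinear in $(f,w)$. Thus the system is nonlinear and $R_{vv}>0$ at the node for $0<z\le\rho$. Second, the equation for $Y$ or for $w$ involves $f$, so some monomial of $Q$ is divisible by $fu$, $f^2$, or $fw$. Hence $R$ has a monomial free of $b$ whose degree in $(u,v)$ is at least $3$.

The Drmota--Lalley--Woods theorem gives the analytic behavior required of $Y$, $v_0=w$, and $b_0=f-Yw$, as well as $dY/d\tau<0$. Since $Y(1-zQ_f)=zQ_w$ and $Y\ne0$, we have $zQ_f<1$ at $z=\rho$. So $\Phi_b=zQ_f-1$ is negative at $\rho$ and nonzero on $|z|\le\rho$.

The series $Y,v_0,b_0$ have nonnegative coefficients. Differentiating $Y=R_v$ and $v_0=R_u$ with respect to $z$, and dropping nonnegative terms, gives
\[
(1-R_{uv})Y'\ge R_{vv}v_0',\qquad(1-R_{uv})v_0'\ge R_{uu}Y'\qquad(0<z<\rho).
\]
The ratio $v_0'/Y'$ has a positive limit at $\rho$, so $R_{uv}<1$ there. Therefore $\sigma=(1-R_{uv})/R_{vv}>0$, and the monomial of degree at least $3$ makes $C>0$. This proves (C2).

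The same inequalities show that the series $M=R_{uu}R_{vv}/(1-R_{uv})^2$, which has nonnegative coefficients, satisfies $M(\rho)\le1$. If $M\neq0$, the monomial of degree at least $3$ makes $M$ dominate, coefficient by coefficient, a positive multiple of $z^jY$ or $z^jv_0$ for some $j$. Then $M$ is aperiodic. In either case, $|M|<1$ for $|z|\le\rho$, $z\ne\rho$. By \eqref{eq:node},
\[
\kappa=(1-R_{uv})\sqrt{1-M},\qquad v_1=\frac{R_{uu}}{(1-R_{uv})(1+\sqrt{1-M})},
\]
and (C1) follows. Proposition \ref{prop:cusp} now applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the limit distribution of the total displacement on trees and mappings at every positive density of drivers. The law $\D$ takes the place that the Airy distribution holds on a path, and it arises in a whole class of catalytic equations. Several questions remain.

\begin{enumerate}
\item Can $\D$ be constructed as a functional of the Brownian growth-fragmentation tree of \cite{CC2}? Such a construction might explain the appearance of the cubic oscillator.

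\item Theorem \ref{thm:phases} does not cover $m=o(n)$ or $n^{2/3}\ll|m-n/2|\ll n$. What are the limit laws in these ranges?

\item Does Theorem \ref{thm:universal} extend to catalytic equations of higher order, which allow several spots at each location? Does $\D$ also describe the area of the fighting fish of \cite{Fish}?

\item What is the limit law for the displacement of a single driver, and how does it depend on her position in the queue?
\end{enumerate}

\end{document}
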